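# A short proof that erasability expansion height is W[P]-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Rathod and Spreer proved that it is W[P]-complete to decide whether a simplicial 2-complex can be reduced to a graph by collapses and at most $p$ expansions, whether or not the expansions must come first. We give a short proof of the full theorem. The hard instances are the standard triangulations of group presentations given by a one-line formula. Membership in W[P] follows, for both variants, from one algorithm and one invariant.

## 1. Introduction

### Definitions and statement

A *complex* is a finite abstract simplicial complex. We write $abc$ for the simplex $\{a,b,c\}$. Let $\tau$ be a simplex of dimension $d\ge1$ and let $\sigma$ be a codimension-one face of $\tau$. There are two kinds of *moves* on a complex $M$.

- The *$d$-collapse* $(\sigma,\tau)$ removes $\sigma$ and $\tau$. It is legal if both belong to $M$ and $\tau$ is the only simplex of $M$ properly containing $\sigma$.
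- Its inverse, the *$d$-expansion* $(\sigma,\tau)$, adds $\sigma$ and $\tau$. It is legal if $\sigma\notin M$ and all other codimension-one faces of $\tau$ belong to $M$.

Moves of every dimension are allowed. In particular, a 1-expansion adds a new vertex.

An *erasing sequence* for a 2-complex $K$ is a sequence of legal moves that turns $K$ into a graph, that is, a complex without triangles. It is *ordered* if all its expansions precede all its collapses. Let $h(K)$ be the least number of expansions in an erasing sequence, and let $h_{\rm ord}(K)$ be the least number in an ordered one. The value is $\infty$ if no such sequence exists.

**Theorem** (Bauer, Rathod and Spreer [1]). *Given a 2-complex $K$ and a parameter $p\in\mathbb N$, it is W[P]-complete to decide whether $h(K)\le p$. It is also W[P]-complete to decide whether $h_{\rm ord}(K)\le p$.*

A problem is in W[P] if a nondeterministic machine decides it in $f(p)\,n^{O(1)}$ steps, of which at most $g(p)\log n$ are nondeterministic. Here $n$ is the input length and $f,g$ are computable [6].

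Our proof uses one external result, the same starting point as [1]. Let $S$ be a finite nonempty set of *sentences*. Let $R$ be a set of *rules* $(U,s)$, where $U\subseteq S$ and $s\in S$. A set $Z\subseteq S$ is *closed* if $U\subseteq Z$ implies $s\in Z$ for every rule $(U,s)$. A set $X\subseteq S$ is an *axiom set* if the only closed set containing $X$ is $S$.

**Fact** ([4, p. 473]). *The problem Axiom Set, which asks whether $(S,R)$ has an axiom set of size at most $p$, is W[P]-complete with parameter $p$.*

### Previous work

A related problem asks how many triangles must be *deleted* from a 2-complex so that the rest collapses to a graph. Eğecioğlu and Gonzalez [5] proved it NP-complete. Burton, Lewiner, Paixão and Spreer [3] proved it W[P]-complete, using Axiom Set. Later reductions [2, 9] also concern deletions and Morse matchings, rather than expansions.

To my knowledge, [1] contains the only previous proof of the Theorem. For hardness, it subdivides a particular triangulation of a modified dunce hat and inserts auxiliary discs to obtain edges with disjoint stars. It then glues copies of this gadget by vertex identifications, and uses a pasting lemma to exclude unwanted identifications. For membership, it gives two separate proofs. The ordered case rearranges collapses by dimension and applies a greedy-collapse result from [10]. The unordered case uses a look-ahead test for "forbidden" collapses and a nested induction.

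### What is new

The contribution is a simpler proof of each half of the Theorem.

1. **Hardness.** The reduction is the single formula (1) below. There is no special gadget, no identification of vertices and no preprocessing of the instance. Finding free edges amounts to counting letters, and an expansion cancels a pair $ss^{-1}$.
2. **Membership.** We protect one fixed set of $O(p^2)$ simplices and collapse everything else greedily, in any order. One invariant handles both variants. No rearrangement by dimension, look-ahead test or external collapsing lemma is needed.

Several ideas are inherited. Using one piece of the complex per sentence comes from [3]. From [1] we keep three ideas: unlocking a dunce hat with one expansion, charging each axiom to a 3-collapse, and combining guessed moves with greedy ones. Presentation complexes [8, §1.2] and the triangulation we use are standard. The word $ss^{-1}s$ describes Zeeman's dunce hat [11].

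## 2. Hardness

Given $(S,R)$, we construct in polynomial time a 2-complex $K$ for which $h(K)$ and $h_{\rm ord}(K)$ both equal the least size of an axiom set.

### The construction

Regard the elements of $S\sqcup R$ as letters. For each sentence $s$, form the word

$$
w_s\;=\;s\,s^{-1}s\;\prod_{r=(U,s)\in R} r\;\prod_{\substack{r=(U,t)\in R\\ s\in U}} r^2, \tag{1}
$$

taking each product in any order. The complex $K$ will have a circle for each letter and a disc attached along each word.

The idea is that a disc can be collapsed once one of its letters occurs exactly once in all the remaining words together. For a rule $r=(U,s)$, this happens when the discs of all sentences in $U$ are gone. Alternatively, we can pay one expansion to cancel $ss^{-1}$.

Here is the explicit complex. Let $G$ be the graph with one cycle of length three for each letter, where the cycles share a vertex $o$ and are otherwise disjoint. Orient the cycles. Then $w_s$ describes a closed walk $o=v_0,v_1,\dots,v_m=v_0$ in $G$, with $m\ge9$. Take new vertices $c,u_0,\dots,u_{m-1}$, used only for this $s$. Let the *disc* $D_s$ be the set of triangles

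$$
A_i=u_iv_iv_{i+1},\qquad B_i=u_iv_{i+1}u_{i+1},\qquad C_i=u_iu_{i+1}c\qquad(i\in\mathbb Z/m).
$$

This is a ring of triangles along the walk, closed off by a cone. Let $K$ consist of $G$ and the triangles of all the discs, together with their faces. Different discs have no triangle in common.

Call an edge of a disc *inner* if it is not in $G$. We need two properties.

- **(D1)** Every inner edge of $D_s$ lies in exactly two triangles of the complex, both in $D_s$. One can pass between any two triangles of $D_s$ by crossing inner edges.
- **(D2)** The number of triangles of $D_s$ containing a given edge of $G$ equals the number of times $w_s$ traverses that edge, in either direction.

To check (D1), note that every triangle and every inner edge of $D_s$ contains some $u_i$. The triangles containing $u_i$ are $A_i,B_i,C_i,C_{i-1},B_{i-1}$. They form the cone with apex $u_i$ over the cycle $v_i,v_{i+1},u_{i+1},c,u_{i-1}$, whose five vertices are distinct. The cones at $u_i$ and $u_{i+1}$ share the triangle $C_i$.

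For (D2), note that only the triangles $A_i$ contain edges of $G$, and there is one of them for each step of the walk.

### From axioms to expansions

**Lemma 1.** *If $X$ is an axiom set, then $K$ has an ordered erasing sequence with $|X|$ expansions, all of dimension 3.*

*Proof.* Let $s\in X$, and let $o,a,b$ be the cycle of the letter $s$. The walk $w_s$ begins

$$
(v_0,\dots,v_9)=(o,a,b,o,b,a,o,a,b,o).
$$

At the backtrack $(v_2,v_3,v_4)=(b,o,b)$, the triangles

$$
A_2=obu_2,\qquad B_2=ou_2u_3,\qquad A_3=obu_3
$$

are three faces of the tetrahedron $T=obu_2u_3$. The fourth face $F=bu_2u_3$ is not in $K$, because $u_2u_3$ lies only in $B_2$ and $C_2$. By (D1), we may therefore

$$
\text{expand }(F,T),\quad\text{then collapse }(B_2,T),\ (ou_2,A_2),\ (ou_3,A_3).
$$

These moves replace $A_2,B_2,A_3$ by the single triangle $F$, which takes over their remaining inner edges $bu_2$, $u_2u_3$ and $bu_3$. So (D1) holds for the modified disc. The edge $ob$ lay only in $A_2$, $A_3$ and $A_8$, and now lies only in $A_8$.

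These moves, and their legality, involve only simplices containing the vertices $u_2$ or $u_3$ of $D_s$. Hence we can perform them for all $s\in X$, doing all the expansions first. The result is a 2-complex.

Now perform 2-collapses for as long as possible. Afterwards no edge lies in exactly one triangle. By (D1), each disc is then either entirely present or entirely gone. Let $Z$ be the set of sentences whose discs are gone. The edges $ob$ above show that $X\subseteq Z$.

The set $Z$ is also closed. Suppose that $r=(U,s)$ is a rule with $U\subseteq Z$ and $s\notin Z$. Then $s\notin U$ and $s\notin X$. By (1) and (D2), an edge of the cycle $r$ lies in exactly one triangle of $D_s$. All other triangles that contained it belonged to discs of sentences in $U$, and these are gone. So this edge lies in exactly one triangle, a contradiction.

Since $X$ is an axiom set, $Z=S$, and no triangle is left. ∎

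### From expansions to axioms

**Lemma 2.** *If $K$ has an erasing sequence with at most $p$ expansions, then there is an axiom set of size at most $p$.*

*Proof.* Say that a sentence $s$ *falls* at the first move that removes a triangle of $D_s$. Every sentence falls, at a 2-collapse or a 3-collapse. A move removes at most one triangle, so different sentences fall at different moves.

Let $X$ be the set of sentences that fall at 3-collapses. Each 3-collapse removes a tetrahedron. The complex $K$ has no tetrahedra, and each expansion adds at most one. Hence $|X|\le p$.

Let $Z\supseteq X$ be closed. We show that every sentence $s$ is in $Z$, by induction on the time at which it falls. We may assume that $s$ falls at a 2-collapse $(e,\tau)$, with $\tau\in D_s$.

Just before this move all of $D_s$ is present, so $e$ lies in exactly one triangle of $D_s$. By (D1) and (D2), $e$ is an edge of $G$ that $w_s$ traverses exactly once. By (1), it lies on the cycle of a rule $(U,s)$ with $s\notin U$.

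For each $t\in U$, the disc $D_t$ also has a triangle containing $e$. That triangle must now be absent, since the collapse is legal. Thus every $t\in U$ fell before $s$. By induction $U\subseteq Z$, and so $s\in Z$. ∎

Since $h(K)\le h_{\rm ord}(K)$, the two lemmas show that both numbers equal the least size of an axiom set. By the Fact, the map $(S,R,p)\mapsto(K,p)$ proves both problems W[P]-hard.

## 3. Membership

Now let $K$ be an arbitrary 2-complex. A *solution* is an erasing sequence with at most $p$ expansions. In the ordered variant, a solution must also be ordered.

**Lemma 3.** *A solution with the fewest moves contains no 1-collapse.*

*Proof.* Otherwise let $(v,uv)$ be its last 1-collapse. In all later moves, rename $v$ to a vertex used nowhere else. Then omit this collapse.

After the renaming, the omission merely adds $v$ and $uv$ to each later complex; note that $u$ is never removed. Later expansions stay legal because they do not involve $v$. Later collapses stay legal because they have dimension at least 2, and so cannot be blocked by a vertex or an edge. This gives a shorter solution, a contradiction. ∎

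### The algorithm

Fix $p$ vertex names not used in $K$. For a list $L$ of moves, let $E(L)$ be the set consisting of $\tau$ and its codimension-one faces, for all expansions $(\sigma,\tau)$ in $L$. The expansions in $L$ add only members of $E(L)$, and their legality depends only on which members of $E(L)$ are present.

1. Guess a list $L$ of at most $p(p+7)$ moves, at most $p$ of them expansions. Each simplex in the list has at most $p+3$ vertices, taken from $K$ and the new names.
2. Call a simplex *protected* if it belongs to $E(L)$ or is one of the two simplices of a move in $L$. To *clean* a complex means to perform 2-collapses $(\sigma,\tau)$ with both $\sigma$ and $\tau$ unprotected, in any order, until none is possible.
3. Starting from $K$, execute $L$, cleaning before each move and once more at the end. Accept if all moves of $L$ were legal and no triangle remains.

In the ordered variant, require the expansions to come first in $L$, and do not clean before an expansion.

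The guess takes $O(p^3\log(n+p))$ bits, which is at most $g(p)\log n$ for a computable $g$. The rest takes deterministic time polynomial in $n+p$. An accepting run has actually carried out a solution. It remains to prove the converse.

**Lemma 4.** *If a solution exists, then some guess is accepted.*

*Proof.* By Lemma 3, there is a solution $\Sigma$ without 1-collapses. It introduces at most $p$ vertices, so we may assume that it uses our names. Each expansion raises the dimension by at most one, so all simplices have at most $p+3$ vertices. Hence $E=E(\Sigma)$ has at most $p(p+4)$ members.

*The guess.* Let $L$ be the subsequence of all moves of $\Sigma$ that add or remove a member of $E$. It includes every expansion, so $E(L)=E$. At most $|E|$ members of $E$ are present initially, and each expansion adds two. So $L$ has at most $|E|+2p$ collapses, and at most $|E|+3p\le p(p+7)$ moves. It is therefore a permitted guess.

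A move of $\Sigma$ outside $L$ removes two simplices outside $E$. These are never added, so they belong to $K$ and occur in no other move. In particular, they are unprotected. Since $K$ has dimension 2 and $\Sigma$ has no 1-collapses, *every move outside $L$ is a 2-collapse of two unprotected simplices.*

*The invariant.* Run $\Sigma$ and the algorithm side by side, with current complexes $M$ and $N$ respectively. Moves of $L$ are performed simultaneously. Each cleaning is matched with the possibly empty block of other moves that $\Sigma$ performs at that position. In the ordered variant, the blocks before expansions are empty, so they need no cleaning. We claim that the following holds after each move of $L$ and after each block:

> $(*)$ $M$ and $N$ contain the same protected simplices, and every simplex of $N$ of dimension at least 2 belongs to $M$.

This is true initially. It has the following consequence:

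> $(**)$ If a collapse $(\sigma,\tau)$ of dimension at least 2 is legal in $M$, and $\tau\in N$, then it is legal in $N$.

Indeed, a simplex of $N$ properly containing $\sigma$ has dimension at least 2. It therefore belongs to $M$, and so equals $\tau$.

*A move of $L$.* An expansion is legal in $N$ because $M$ and $N$ agree on $E$. For a collapse $(\sigma,\tau)$, the simplex $\tau$ is protected, so $\tau\in N$ and $(**)$ applies. Performing the same move on both complexes preserves $(*)$.

*A block of other moves.* First clean $N$. This removes only unprotected simplices from $N$, so it preserves $(*)$. Then apply the 2-collapses $(\sigma,\tau)$ of the block to $M$, one at a time. Each time $\tau\notin N$, since otherwise $(**)$ would show that the cleaning had not finished. As $\sigma$ and $\tau$ are unprotected and $\sigma$ is an edge, removing them from $M$ preserves $(*)$.

Thus all moves of $L$ are legal for the algorithm. At the end $M$ has no triangles, so by $(*)$ neither has $N$. The algorithm accepts. ∎

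Both problems are therefore in W[P]. Together with Section 2, this proves the Theorem.

**Remark.** The paper [1] also considers the two variants in which only 3-expansions are allowed. The same proof shows that they are W[P]-complete: Lemma 1 uses only 3-expansions, and the algorithm can impose this restriction on $L$. Moreover, Axiom Set is NP-hard [7], and we may assume $p\le|S|$ in it. Our reduction takes polynomial time, and our algorithm takes time polynomial in $n+p$. Hence all four problems are NP-complete when $p$ is written in unary.
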